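\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Harmonic functions on area-minimizing hypersurfaces]{An explicit H\"older--Liouville exponent for area-minimizing hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, harmonic functions on a possibly singular area-minimizing hypersurface of Euclidean space are H\"older continuous with an explicit exponent larger than $1/2$. A Liouville theorem with the same exponent and an $L^{14}$ gradient estimate follow. The proof rests on a spectral gap for the singular links of minimizing cones. The optimal exponent is characterized, but its value is not determined.
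\end{abstract}

\subjclass[2020]{53A10, 49Q05, 58J50}

\maketitle

\section{Notation and aim of the paper}

\subsection{Area-minimizing hypersurfaces}
Let $n\geq 3$ and let $U\subseteq\rr^{n+1}$ be open. An {\it area-minimizing hypersurface} $M$ in $U$ is the support of the perimeter measure of a set that minimizes perimeter under compactly supported perturbations in $U$. We write $\reg M$ and $\sing M$ for its regular and singular parts. Balls $B_r(x)$ are Euclidean, $B_r=B_r(0)$, and $\omega_n$ is the volume of the unit $n$-ball. For $x\in M$ and $B_r(x)\subseteq U$ we set
\[
\Theta_M(x,r)=\frac{\CH^n(M\cap B_r(x))}{\omega_n r^n}.
\]
We shall use the following classical facts; see \cite{Gi,Si}.
\begin{itemize}
\item[(F1)] $M$ is stationary. The function $\Theta_M(x,\cdot)$ is nondecreasing and takes values in $[1,\Lambda]$, where $\Lambda=\Lambda(n)$. If it is constant on $(0,r)$, then $M$ agrees in $B_r(x)$ with an area-minimizing cone with vertex $x$.\smallskip
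\item[(F2)] $\reg M$ is a smooth embedded minimal hypersurface. The closed set $\sing M$ has Hausdorff dimension at most $n-7$, and is empty if $n\leq 6$.\smallskip
\item[(F3)] Any sequence of area-minimizing hypersurfaces in $B_1$ passing through $0$ has a subsequence whose area measures converge weakly to that of an area-minimizing hypersurface $M\ni 0$. Near $\reg M$ the convergence is smooth and of multiplicity one.
\end{itemize}

\subsection{Harmonic functions}
We say that $f$ is {\it harmonic on $M$} if $f\in C^\infty(\reg M)$, $\Delta f=0$, and $f$ is bounded on $K\cap\reg M$ for every compact $K\subset U$. Oscillations and integrals are always taken over regular points.

\subsection{Cones and their links}
Let $C\subset\rr^{n+1}$ be an area-minimizing cone with vertex $0$. Its {\it link} $\Sigma=\reg C\cap\sph^n$ is a minimal hypersurface of the sphere with finite area $|\Sigma|$. In general it is incomplete. We put
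\[
\lambda_1(\Sigma)=\inf\left\{\frac{\int_\Sigma|\nabla\varphi|^2}{\int_\Sigma\varphi^2}\ :\ 0\neq\varphi\in W^{1,2}(\Sigma),\ \int_\Sigma\varphi=0\right\}
\]
and define $\gamma(C)\geq0$ by
\begin{equation}\label{eq-gamma}
\gamma(C)\,\big(\gamma(C)+n-2\big)=\lambda_1(\Sigma).
\end{equation}
Finally, $\gamma_n$ is the infimum of $\gamma(C)$ over all area-minimizing cones in $\rr^{n+1}$.

\subsection{The H\"older--Liouville exponent}
E. Bombieri and E. Giusti, \cite{BG}, proved a Harnack inequality on area-minimizing hypersurfaces. It implies that, for some $\alpha>0$ and $K$ depending only on $n$, harmonic functions satisfy
\begin{equation}\label{eq-holder}
\osc_{M\cap B_r(x)}f\leq K\Big(\frac rR\Big)^{\alpha}\osc_{M\cap B_R(x)}f
\qquad\text{for } x\in M,\ \ 0<r\leq R,\ \ B_R(x)\subseteq U.
\end{equation}
Their exponent comes from a Poincar\'e inequality obtained by compactness, so it is not effective. For $n\leq6$, curvature estimates give \eqref{eq-holder} with $\alpha=1$. For $n\geq7$ singular minimizing cones exist, and one is led to the following

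\begin{problem*}
For which $\alpha$ does \eqref{eq-holder} hold? In particular, is there an exponent that works in all dimensions?
\end{problem*}

We are not aware of any explicit exponent in the literature for $n\geq7$.

\subsection{Aim of the paper}
We answer the second question, and the first one only in part. Set
\begin{equation}\label{eq-alpha}
\alpha_n=\frac12+\frac{\sqrt{(n-1)^2+1}-(n-1)}{2}>\frac12 .
\end{equation}
\begin{itemize}
\item[-] We prove \eqref{eq-holder} for every $\alpha<\alpha_n$, and deduce Liouville and Sobolev properties; see Theorems \ref{th-holder} and \ref{th-sobolev}.
\item[-] We show that the supremum of the admissible exponents is $\gamma_n$, and that $\alpha_n\leq\gamma_n\leq1$; see Theorems \ref{th-gap} and \ref{th-optimal}.
\end{itemize}
We do not decide whether $\gamma_n=1$. By \eqref{eq-gamma}, this equality means that $\lambda_1(\Sigma)=n-1$ for all links of minimizing cones. That is Yau's first eigenvalue conjecture, \cite[Problem 100]{Ya}, for this class of possibly singular hypersurfaces, and it is not settled here.

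\section{Regularity and growth of harmonic functions: main results}\label{section-main}

On a space with conical singularities, the H\"older exponent of harmonic functions is governed by the first eigenvalues of the links. For stratified spaces this was made precise by K. Akutagawa, G. Carron and R. Mazzeo, \cite{ACM}. When the link is a smooth closed embedded minimal hypersurface of $\sph^n$, H.I. Choi and A.-N. Wang, \cite{CW}, proved that $\lambda_1\geq(n-1)/2$. They applied Reilly's formula, \cite{Re}, to a harmonic function on a region enclosed by the hypersurface. Improvements involving the maximum of the second fundamental form appear in \cite{DSS,Zh}. The value $\lambda_1=n-1$ is obtained in \cite{TY} for isoparametric hypersurfaces and in the preprint \cite{Ch} for constant scalar curvature.

All these eigenvalue estimates concern smooth links. A minimizing cone may have a singular link, whose singular set is not known to be stratified by manifolds. We avoid this difficulty by averaging the link over the rotation group, and obtain the following result.

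\begin{theoremA}\label{th-holder}
Let $0<\alpha<\alpha_n$; for instance, $\alpha=1/2$. There is $K=K(n,\alpha)$ such that \eqref{eq-holder} holds for every harmonic function on every area-minimizing hypersurface $M$ in $U\subseteq\rr^{n+1}$. Moreover, if $U=\rr^{n+1}$, every harmonic function with $f(x)=O(|x|^\alpha)$ as $|x|\to\infty$ is constant.
\end{theoremA}

In particular, harmonic functions extend to $\sing M$ and are locally of class $C^{0,1/2}$ for the ambient distance. Their derivatives also have integrability exponents that do not degenerate with the dimension.

\begin{theoremA}\label{th-sobolev}
Let $1\leq p<7/(1-\alpha_n)$ and $1\leq q<7/(2-\alpha_n)$; for instance, $p=14$ and $q=14/3$. If $M$ is area-minimizing in $B_4$ and $f$ is harmonic on $M$, then
\[
\|\nabla f\|_{L^p(M\cap B_1)}+\|\Hess f\|_{L^q(M\cap B_1)}\leq K(n,p,q)\osc_{M\cap B_2}f.
\]
\end{theoremA}

\begin{example}[Entire minimal graphs]
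The graph of an entire solution of the minimal surface equation on $\rr^n$ is area-minimizing, and for $n\geq8$ it need not be a hyperplane, \cite{BDG}. By Theorem \ref{th-holder}, every harmonic function of growth $O(|x|^{1/2})$ on such a graph is constant. No assumption is needed on the gradient of the solution or on its tangent cones at infinity. The coordinate functions show that linear growth cannot be allowed.
\end{example}

Both theorems come from the next two statements.

\begin{theoremA}\label{th-gap}
The link $\Sigma$ of any area-minimizing cone in $\rr^{n+1}$ satisfies
\[
\frac{n-1}{2}\leq\lambda_1(\Sigma)\leq n-1 .
\]
Consequently, $\alpha_n\leq\gamma_n\leq1$.
\end{theoremA}

\begin{theoremA}\label{th-optimal}
If $0<\alpha<\gamma_n$, then \eqref{eq-holder} holds on all area-minimizing hypersurfaces with $K=K(n,\alpha)$. If $\alpha>\gamma_n$, there is a harmonic function on an area-minimizing cone for which \eqref{eq-holder} fails for every $K$.
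\end{theoremA}

The proofs are arranged as follows.
\begin{itemize}
\item[-] In Section \ref{section-gap} we prove Theorem \ref{th-gap} by applying the Bochner formula to an averaged link.
\item[-] In Section \ref{section-decay} we obtain a decay estimate on cones and transfer it to general minimizers. This gives Theorem \ref{th-optimal}.
\item[-] In Section \ref{section-consequences} we deduce Theorems \ref{th-holder} and \ref{th-sobolev}.
\end{itemize}

\section{Averaged links and a proof of Theorem \ref{th-gap}}\label{section-gap}

\subsection{Cutting off the singular set}
We first record the standard fact that the singular set has zero capacity.

\begin{lemma}\label{lemma-cutoff}
\begin{itemize}
\item[(i)] Let $M$ be area-minimizing in $U$ and let $Z\subset U$ be compact. There are Lipschitz functions $0\leq\eta_j\leq1$, each vanishing near $Z\cap\sing M$, such that $\eta_j\to1$ pointwise on $\reg M$ and $\int_M|\nabla\eta_j|^2\to0$.
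\item[(ii)] If $\Sigma$ is the link of an area-minimizing cone, then $C^\infty_c(\Sigma)$ is dense in $W^{1,2}(\Sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F2), we can cover $Z\cap\sing M$ by finitely many balls $B_{r_i}(x_i)$ centered on it, with $B_{2r_i}(x_i)\subset U$ and $\sum r_i^{n-2}<1/j$. Let $\eta_j$ be the minimum of the radial Lipschitz functions that vanish on $B_{r_i}(x_i)$, equal $1$ outside $B_{2r_i}(x_i)$, and have gradient at most $1/r_i$. By (F1), $\int_M|\nabla\eta_j|^2\leq 2^n\Lambda\omega_n/j$. This proves (i).

The set $\overline\Sigma\setminus\Sigma$ is empty or has dimension at most $n-8$. Also, (F1) for the cone gives $|\Sigma\cap B_r(x)|\leq K(n)r^{n-1}$ for $x\in\overline\Sigma$ and $r\leq1$. Hence the same construction gives cut-offs $\eta_j$ with compact support in $\Sigma$. If $\varphi\in W^{1,2}(\Sigma)$ is bounded, then $\eta_j\varphi\to\varphi$ in $W^{1,2}$. Truncation and mollification now yield (ii).
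\end{proof}

\subsection{The averaged operator}
In the rest of this section $g$ is the round metric of $\sph^n$, and $D$, $\Delta_{\sph}$ are its connection and Laplacian. Let $\Sigma$ be the link of an area-minimizing cone $C$. For a smooth vector field $X$ tangent to $\sph^n$, we test the stationarity of $C$ with $\psi(|x|)X(x/|x|)$, where $\psi\in C_c^\infty(0,\infty)$. This gives
\begin{equation}\label{eq-stationary}
\int_\Sigma\tr_{T\Sigma}DX=0 .
\end{equation}
The same identity holds for every rotated copy $a\Sigma$, with $a\in G=SO(n+1)$.

\begin{lemma}\label{lemma-average}
Let $\vartheta$ be a smooth positive probability density on $G$. There are a smooth function $\rho>0$ and a smooth positive definite symmetric tensor $N$ on $\sph^n$, with $\tr N=1$, such that $T=\rho\,(g-N)$ satisfies
\begin{equation}\label{eq-average}
\int_{\sph^n}\varphi\rho=\int_G\vartheta(a)\int_{a\Sigma}\varphi\ da,
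\qquad
\int_{\sph^n}\langle T,S\rangle=\int_G\vartheta(a)\int_{a\Sigma}\tr_{T(a\Sigma)}S\ da
\end{equation}
for all continuous functions $\varphi$ and $2$-tensors $S$. Moreover, $\dive T=0$.
\end{lemma}

\begin{proof}
Let $\nu$ be a measurable unit normal of $\Sigma$ in $\sph^n$, and fix orthonormal vectors $e_0,e_1$. Choose measurably $a_x\in G$ with $a_xe_0=x$ and $a_xe_1=\nu(x)$. For a continuous function $F$ on the unit tangent bundle $U\sph^n$, the invariance of Haar measure gives
\[
\int_G\vartheta(a)\int_\Sigma F(ax,a\nu(x))\,dx\,da
=\int_G F(be_0,be_1)\Big(\int_\Sigma\vartheta(ba_x^{-1})\,dx\Big)db .
\]
Since $|\Sigma|<\infty$, the inner integral on the right is a smooth positive function of $b$. The map $b\mapsto(be_0,be_1)$ is a fibre bundle over $U\sph^n$ with compact fibres. Thus the right-hand side equals $\int_{U\sph^n}Fw$ for a smooth function $w>0$. Define
\[
\rho(y)=\int_{U_y\sph^n}w(y,v)\,dv,\qquad
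N(y)=\frac1{\rho(y)}\int_{U_y\sph^n}w(y,v)\,v\otimes v\,dv .
\]
Then $N>0$ and $\tr N=1$. The choices $F=\varphi$ and $F=\tr S-S(v,v)$ give \eqref{eq-average}. Finally, \eqref{eq-stationary} and \eqref{eq-average} show that $\int\langle T,DX\rangle=0$ for every $X$, that is, $\dive T=0$.
\end{proof}

After averaging there is no boundary left, and the Bochner formula on the whole sphere takes the place of Reilly's formula in the argument of \cite{CW}. The comparison between a nondivergence operator and the Laplacian used below goes back to H.O. Cordes and G. Talenti, \cite{Co,Ta}.

\begin{lemma}\label{lemma-bochner}
For every $\varphi\in C^\infty(\sph^n)$,
\begin{equation}\label{eq-poincare}
\int_{\sph^n}T(D\varphi,D\varphi)\geq\frac{n-1}{2}\left[\int_{\sph^n}\varphi^2\rho-\frac1{|\Sigma|}\Big(\int_{\sph^n}\varphi\rho\Big)^2\right].
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues of $N$ are positive and sum to $1$. Hence $T$ is positive definite and the Hilbert--Schmidt norm of $N$ is at most $1$. The operator $Lu=\rho^{-1}\dive(T\,Du)$ is elliptic and self-adjoint in $L^2(\rho)$. Because $\dive T=0$, it can also be written as
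\[
Lu=\Delta_{\sph}u-\langle N,D^2u\rangle .
\]
Let $\lambda$ be the first positive eigenvalue of $-L$, with smooth nonconstant eigenfunction $u$. Then
\[
|\Delta_{\sph}u+\lambda u|=|\langle N,D^2u\rangle|\leq|D^2u| .
\]
We integrate the Bochner formula with respect to the {\it unweighted} measure of $\sph^n$:
\begin{align*}
\int(\Delta_{\sph}u)^2&=\int|D^2u|^2+(n-1)\int|Du|^2\\
&\geq\int(\Delta_{\sph}u+\lambda u)^2+(n-1)\int|Du|^2\\
&=\int(\Delta_{\sph}u)^2+\lambda^2\int u^2+(n-1-2\lambda)\int|Du|^2 .
\end{align*}
Therefore $2\lambda\geq n-1$. Since $\int\rho=|\Sigma|$, the variational characterization of $\lambda$ gives \eqref{eq-poincare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-gap}]
Fix $\varphi\in C^\infty(\sph^n)$. By \eqref{eq-average}, each integral in \eqref{eq-poincare} is the $\vartheta$-average of a continuous function on $G$. Letting $\vartheta$ concentrate at the identity, we obtain
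\[
\int_\Sigma|\nabla\varphi|^2\geq\frac{n-1}2\left[\int_\Sigma\varphi^2-\frac1{|\Sigma|}\Big(\int_\Sigma\varphi\Big)^2\right].
\]
As $\Sigma$ is embedded, every function in $C_c^\infty(\Sigma)$ is the restriction of a smooth function on $\sph^n$. By Lemma \ref{lemma-cutoff}(ii), the inequality holds on all of $W^{1,2}(\Sigma)$. This is the lower bound.

For the upper bound, take a linear function $\ell$ that does not vanish identically on $\Sigma$. Since $D^2\ell=-\ell g$, identity \eqref{eq-stationary} with $X=D\ell$ and $X=\ell D\ell$ gives $\int_\Sigma\ell=0$ and $\int_\Sigma|\nabla\ell|^2=(n-1)\int_\Sigma\ell^2$. The last assertion follows from \eqref{eq-gamma}, because $\alpha_n(\alpha_n+n-2)=(n-1)/2$.
\end{proof}

\section{Decay of the oscillation and proof of Theorem \ref{th-optimal}}\label{section-decay}

The positive part of Theorem \ref{th-optimal} is proved in three steps.
\begin{itemize}
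\item[-] We check that integration by parts and the mean value inequality are unaffected by the singular set.
\item[-] On a cone $C$, we show that harmonic functions approach a constant at the vertex at the rate $r^{\gamma(C)}$, in the $L^2$ sense.
\item[-] By compactness, the oscillation decays at every scale where $M$ is almost conical. By monotonicity, only boundedly many scales are exceptional. This way of counting scales is borrowed from \cite{CN}.
\end{itemize}

\subsection{Integration by parts}
The second half of the next lemma is the mean value inequality of J.H. Michael and L. Simon, \cite{MS}, in our singular setting.

\begin{lemma}\label{lemma-parts}
Let $f$ be harmonic on an area-minimizing hypersurface $M$ in $U$. Then $|\nabla f|$ is square integrable on compact subsets of $U$ and, for all $\phi\in C_c^\infty(U)$,
\begin{equation}\label{eq-parts}
\int_Mf\,\Delta\phi=0,\qquad\int_Mf^2\Delta\phi=2\int_M\phi\,|\nabla f|^2 .
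\end{equation}
Moreover, if $x\in\reg M$ and $B_s(x)\Subset U$, then
\begin{equation}\label{eq-mean}
f(x)^2\leq\frac1{\omega_ns^n}\int_{M\cap B_s(x)}f^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take the cut-offs $\eta_j$ of Lemma \ref{lemma-cutoff} with $Z=\operatorname{supp}\phi$. On $\reg M$ we have the Caccioppoli inequality
\[
\int\eta_j^2\phi^2|\nabla f|^2\leq4\int f^2|\nabla(\eta_j\phi)|^2 .
\]
Since $f$ is bounded on $Z$, Fatou's lemma gives the first claim. Next, for $h=f$ or $h=f^2$,
\[
\int\eta_j(\phi\,\Delta h-h\,\Delta\phi)=\int\langle\nabla\eta_j,\,h\nabla\phi-\phi\nabla h\rangle\longrightarrow0 .
\]
By minimality, $\Delta\phi$ is the tangential trace of the Euclidean Hessian of $\phi$, so it is bounded. Dominated convergence yields \eqref{eq-parts}.

Let $r=|\cdot-x|$, and let $\zeta\geq0$ be smooth and nonincreasing, equal to $1$ near $0$ and supported in $[0,1)$. The function $\phi=\int_r^\infty t\,\zeta(t/s)\,dt$ is nonnegative and
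\[
\Delta\phi=-n\zeta(r/s)-\frac rs\,\zeta'(r/s)|\nabla r|^2\leq-n\zeta(r/s)-\frac rs\,\zeta'(r/s).
\]
By \eqref{eq-parts}, $I(s)=\int f^2\zeta(r/s)$ satisfies $sI'\geq nI$. Thus $s^{-n}I(s)$ is at least its limit as $s\to0$, which is $f(x)^2\int_{\rr^n}\zeta(|z|)\,dz$. Letting $\zeta$ increase to the indicator function of $[0,1)$ gives \eqref{eq-mean}.
\end{proof}

\subsection{Decay on cones}

\begin{lemma}\label{lemma-cone}
Let $C$ be an area-minimizing cone and let $f$ be harmonic on $C\cap B_1$, with $|f|\leq1$. There is $c\in[-1,1]$ such that
\[
\int_{C\cap B_r}(f-c)^2\leq\Lambda\omega_n\,r^{n+2\gamma(C)},\qquad0<r<1 .
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(C)$, $\lambda=\lambda_1(\Sigma)$ and $\CL=\partial_r^2+\frac{n-1}r\partial_r$. We apply \eqref{eq-parts} with radial test functions supported away from the vertex. The first identity shows that the mean of $f(r\,\cdot)$ over $\Sigma$ is annihilated by $\CL$. This mean is bounded, so it is a constant $c\in[-1,1]$. Put
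\[
H(r)=\int_\Sigma\big(f(r\omega)-c\big)^2d\omega\leq|\Sigma| .
\]
The second identity, applied to $f-c$, gives in the sense of distributions
\[
\CL H=2\int_\Sigma(\partial_rf)^2+\frac2{r^2}\int_\Sigma|\nabla^\Sigma f|^2\geq2\int_\Sigma(\partial_rf)^2+\frac{2\lambda}{r^2}H .
\]
The middle term is locally integrable, so $H\in W^{2,1}_{\mathrm{loc}}(0,1)$. By the Cauchy--Schwarz inequality, $(H')^2\leq4H\int_\Sigma(\partial_rf)^2$ almost everywhere. Hence, for $\varepsilon>0$,
\[
\CL\sqrt{H+\varepsilon}=\frac{\CL H}{2\sqrt{H+\varepsilon}}-\frac{(H')^2}{4(H+\varepsilon)^{3/2}}\geq\frac{\lambda}{r^2}\,\frac H{\sqrt{H+\varepsilon}} .
\]
Letting $\varepsilon\to0$, we find that $y=\sqrt H$ satisfies $\CL y\geq\lambda y/r^2$ in distributions.

By \eqref{eq-gamma}, $r^\gamma$ and $r^{2-n-\gamma}$ solve the corresponding equation. For $\tau>0$, the continuous function
\[
z=y-|\Sigma|^{1/2}r^\gamma-\tau\,r^{2-n-\gamma}
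\]
is negative near $r=0$ and near $r=1$. On a component of $\{z>0\}$ we would have $\CL z\geq0$. There $z$ would be a convex function of $r^{2-n}$ vanishing at both endpoints, which is impossible. So $z\leq0$, and letting $\tau\to0$ gives $H(r)\leq|\Sigma|r^{2\gamma}$. We conclude by integrating against $r^{n-1}dr$ and using $|\Sigma|\leq n\Lambda\omega_n$.
\end{proof}

\subsection{Decay at almost conical scales}

\begin{lemma}\label{lemma-decay}
Let $0<\alpha<\gamma_n$. There are $\theta,\delta\in(0,1/4)$, depending only on $n$ and $\alpha$, with the following property. If $M\ni0$ is area-minimizing in $B_1$ and
\[
\Theta_M(0,1)-\Theta_M(0,\delta)<\delta,
\]
then every harmonic function on $M$ satisfies $\osc_{M\cap B_\theta}f\leq\theta^\alpha\osc_{M\cap B_1}f$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1/4)$ so small that
\begin{equation}\label{eq-theta}
2^{n+4}\Lambda\,\theta^{2\gamma_n}<\theta^{2\alpha}.
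\end{equation}
Suppose that no $\delta$ works. After normalizing the functions, we find minimizers $M_j\ni0$ and harmonic functions $f_j$ on $M_j$ with
\[
\Theta_{M_j}(0,1)-\Theta_{M_j}(0,1/j)<1/j,\qquad|f_j|\leq1,\qquad\osc_{M_j\cap B_\theta}f_j>\theta^\alpha .
\]
By (F3), a subsequence of $M_j$ converges to a minimizer whose density ratio at $0$ is constant. By (F1), this limit is a cone $C$. By interior elliptic estimates, we may also assume that $f_j$ converges smoothly along $\reg C\cap B_1$ to a harmonic function $f$ with $|f|\leq1$. Let $c$ be given by Lemma \ref{lemma-cone}.

The set $\sing C\cap\overline{B}_{2\theta}$ has compact neighborhoods in which $C$ has arbitrarily small area. By the convergence of the area measures, $M_j$ has small area there as well for large $j$. Outside such a neighborhood the convergence is smooth. As $|f_j-c|\leq2$, it follows that
\[
\limsup_{j\to\infty}\int_{M_j\cap B_{2\theta}}(f_j-c)^2\leq\int_{C\cap B_{2\theta}}(f-c)^2\leq\Lambda\omega_n(2\theta)^{n+2\gamma_n}.
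\]
Now apply \eqref{eq-mean} to $f_j-c$ on balls of radius $\theta$ centered in $\reg M_j\cap B_\theta$. Since $\gamma_n\leq1$,
\[
\limsup_{j\to\infty}\Big(\osc_{M_j\cap B_\theta}f_j\Big)^2\leq4\limsup_{j\to\infty}\sup_{M_j\cap B_\theta}(f_j-c)^2\leq2^{n+4}\Lambda\,\theta^{2\gamma_n}.
\]
In view of \eqref{eq-theta}, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th-optimal}}
Let $0<\alpha<\gamma_n$, and take $\theta,\delta$ from Lemma \ref{lemma-decay}. Given $x\in M$ and $B_R(x)\subseteq U$, put $r_i=\theta^iR$ for $i\geq0$. Call the index $i$ {\it exceptional} if
\[
\Theta_M(x,r_i)-\Theta_M(x,\delta r_i)\geq\delta .
\]
Choose an integer $k$ with $\theta^k\leq\delta$. By (F1) and telescoping,
\[
\sum_{i\geq0}\big(\Theta_M(x,r_i)-\Theta_M(x,\delta r_i)\big)\leq\sum_{i\geq0}\big(\Theta_M(x,r_i)-\Theta_M(x,r_{i+k})\big)\leq k\Lambda .
\]
Hence there are at most $J=k\Lambda/\delta$ exceptional indices. In passing from $r_i$ to $r_{i+1}$ the oscillation of $f$ never increases, and it is multiplied by at most $\theta^\alpha$ when $i$ is not exceptional. Therefore
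\[
\osc_{M\cap B_{r_i}(x)}f\leq\theta^{\alpha(i-J)}\osc_{M\cap B_R(x)}f .
\]
This gives \eqref{eq-holder} with $K=\theta^{-\alpha(J+1)}$.\smallskip

Now let $\alpha>\gamma_n$, and choose a minimizing cone $C$ with $\gamma(C)<\alpha$. Its link $\Sigma$ has bounded mean curvature in $\rr^{n+1}$. The Michael--Simon Sobolev inequality, \cite{MS}, and Lemma \ref{lemma-cutoff}(ii) give a continuous embedding $W^{1,2}(\Sigma)\subset L^s(\Sigma)$ for some $s>2$. Since $|\Sigma|<\infty$, Rellich's theorem on compact subdomains shows that the embedding into $L^2(\Sigma)$ is compact. Thus $\lambda_1(\Sigma)$ is attained by a smooth eigenfunction $\varphi$, which is bounded by Moser iteration.

By \eqref{eq-gamma}, $f(r\omega)=r^{\gamma(C)}\varphi(\omega)$ is harmonic on $C$. (If the vertex is a regular point, then $C$ is a hyperplane and $f$ is linear.) Its oscillation on $C\cap B_r$ is a positive multiple of $r^{\gamma(C)}$, so \eqref{eq-holder} fails as $r\to0$.\qed

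\section{Growth, integrability and proofs of Theorems \ref{th-holder} and \ref{th-sobolev}}\label{section-consequences}

\subsection{Proof of Theorem \ref{th-holder}}
Theorem \ref{th-gap} gives $\alpha<\alpha_n\leq\gamma_n$, so \eqref{eq-holder} follows from Theorem \ref{th-optimal}. Suppose that $U=\rr^{n+1}$ and $f=O(|x|^\alpha)$. We apply \eqref{eq-holder} with an exponent $\alpha'\in(\alpha,\alpha_n)$, keep $x$ and $r$ fixed, and let $R\to\infty$. The right-hand side is $O(R^{\alpha-\alpha'})$. Hence $f$ has zero oscillation on every ball, and it is constant.\qed

\subsection{Proof of Theorem \ref{th-sobolev}}
For $x\in\reg M\cap B_1$, let $r_M(x)$ be the supremum of the radii $r\leq1$ such that $M\cap B_r(x)$ is regular and its second fundamental form is bounded by $1/r$. J. Cheeger and A. Naber, \cite{CN}, proved that for every $s<7$
\begin{equation}\label{eq-CN}
\int_{M\cap B_1}r_M^{-s}\leq K(n,s).
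\end{equation}
Their constant also depends on a bound for the area, which here is supplied by (F1).

Near $x$, the hypersurface is a minimal graph over a disc of radius comparable to $r_M(x)$, with scale-invariant bounds on all derivatives. Interior elliptic estimates and Theorem \ref{th-holder} with $R=1$ give, for $0<\alpha<\alpha_n$,
\[
r_M(x)\,|\nabla f|(x)+r_M(x)^2\,|\Hess f|(x)\leq K(n)\osc_{M\cap B_{r_M(x)}(x)}f\leq K(n,\alpha)\,r_M(x)^\alpha\osc_{M\cap B_2}f .
\]
Choose $\alpha<\alpha_n$ such that $p(1-\alpha)<7$ and $q(2-\alpha)<7$. The conclusion then follows from \eqref{eq-CN}.\qed

\end{document}
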